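# Viscoelastic von Kármán plates from simple Kelvin–Voigt materials: memory and a sharp thickness rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a viscoelastic von Kármán plate theory from frame-indifferent finite-strain Kelvin–Voigt viscoelasticity. We use no strain-gradient regularization, and the elasticity and viscosity tensors are arbitrary positive definite tensors. The limit problem is well posed and in general has an explicit memory kernel. For smooth data we prove that the strains converge at rate $h^{1/2}$ in the thickness $h$, and that this rate is optimal.

## 1. Previous results and what is new

Friedrich and Kružík [FK, Theorem 2.3] proved that time-discrete three-dimensional evolutions with well-prepared data converge, along a subsequence, to a Kelvin–Voigt von Kármán plate. Their theorem has two main restrictions.

* The energy contains a second-gradient term, which forces the deformation gradient to be uniformly close to the identity. For simple materials, which have no such term, they write that "a proof seems unreachable (or at least rather difficult)".
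* The elastic and viscous Poisson ratios in the normal direction vanish. They expect extra variables to be needed otherwise, and leave that case open.

Later work treats thin-walled beams [FM] and time-continuous thermoviscoelastic plates [BFM]. Both papers use a second gradient, and the isothermal limit in [BFM] is again the system of [FK]. Neukamm and Richter [NR] recently derived a bending theory for rods with general tensors, keeping correctors as internal variables. They also use strain gradients and well-prepared data, and they state that justifying such derivations without strain gradients is an open problem. For *linear* Kelvin–Voigt plates, Licht [L] showed that the limit has memory.

We prove the following.

1. **Simple materials.** The plate limit holds with no gradient regularization, under growth conditions that allow $W(F)\to\infty$ as $\det F\to0$ (Theorem A).
2. **General tensors.** No condition on Poisson ratios is needed, for simple materials or for those of [FK]. We compute the memory kernel and determine exactly when it vanishes (Proposition 1).
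3. **General data.** The initial energies need only be bounded, and the whole family converges. For well-prepared data the strains converge strongly.
4. **A sharp rate.** For smooth data we prove an error estimate that is optimal in $h$ (Theorem B).

To my knowledge, 1, 2 and 4 were open for finite-strain viscoelastic plates.

For simple materials the incremental problems need not have minimizers [MOS]. We therefore use almost minimizers, which always exist. Time-continuous solutions converge too, whenever they exist (Theorem C). We do not prove their existence at fixed $h$.

The proofs use variations in the deformed configuration, as Ball [B] and Mora and Scardia [MS] did for elastic equilibria. We combine these with a truncated strain that is Lipschitz for the dissipation distance. Theorem B uses the relative energy method [Da].

## 2. Setting and results

Let $S\subset\mathbb R^2$ be a bounded connected Lipschitz domain, $\Omega=S\times(-\frac12,\frac12)$, $x=(x',x_3)$ and $\nabla_h=(\partial_1,\partial_2,h^{-1}\partial_3)$. We write $\|\cdot\|_r$ for the $L^r$ norm, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ for the norm and product of $L^2(\Omega)$. Functions on $S$ are also regarded as functions on $\Omega$. Throughout, $h$ is small.

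The space $\mathrm{Sym}$ of symmetric $3\times3$ matrices is the orthogonal sum of the in-plane matrices $\mathcal P\cong\mathbb R^{2\times2}_{\rm sym}$ and $\mathcal N=\{k\odot e_3:k\in\mathbb R^3\}$. Here $\odot$ is the symmetrized tensor product. The projections of $B$ onto these spaces are $B''$ and $\Pi B$. Put
$$e(u)=\operatorname{sym}\nabla u,\qquad \varepsilon(F)=\tfrac12(F^TF-I),\qquad d(F)=\operatorname{dist}(F,SO(3)).$$

### The three-dimensional model

We always assume:

**(W)** $W:GL_+(3)\to[0,\infty]$ is Borel, $C^2$ near $I$, and $W(QF)=W(F)$ for $Q\in SO(3)$. Moreover $W(I)=0$ and $W\ge c\,d^2$.

**(D)** $D$ is a Borel pseudometric on $GL_+(3)$ with $D(Q_0F_0,Q_1F_1)=D(F_0,F_1)$ for $Q_i\in SO(3)$. Moreover $D^2$ is $C^2$ near $(I,I)$, and $D(F,I)\ge c\,d(F)$ near $I$.

The tensors $\mathbb C=\partial^2W(I)$ and $\mathbb D=\frac12\partial^2_{F_1}(D^2)(I,I)$ are positive definite on $\mathrm{Sym}$. Define
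$$\mathcal E_h(y)=h^{-4}\!\int_\Omega W(\nabla_hy)+\kappa_h\!\int_\Omega P(\nabla_h^2y),\qquad \mathcal D_h^2(y,\tilde y)=h^{-4}\!\int_\Omega D^2(\nabla_hy,\nabla_h\tilde y).$$
We treat two classes of materials.

**(M1) Simple materials.** The term with $P$ is absent. For all $F\in GL_+(3)$ and all $V\in\mathrm{Sym}$ in a fixed neighbourhood of $I$,
$$\begin{gathered}W(VF)\le W(F)+C|V-I|(1+W(F)),\\ D^2(F,VF)\le C|V-I|^2(1+W(F)),\qquad D(F,I)\ge c\min\{d(F),1\}.\end{gathered}\tag{1}$$

**(M2) Second-grade materials.** For some $p>3$, we have $P\in C^1$, $c|Z|^p\le P(Z)\le C|Z|^p$ and $|\partial P(Z)|\le C|Z|^{p-1}$. Moreover $\kappa_h\to\infty$ and $\kappa_hh^p\to0$. Condition (1) is not required.

Class (M2) contains the setting of [FK], where $\kappa_h=h^{-\alpha p}$ with $0<\alpha<1$. The first inequality in (1) follows by Gronwall's lemma from Ball's condition $|\partial W(F)F^T|\le C(1+W(F))$. Every pair $(\mathbb C,\mathbb D)$ occurs in (M1), for example with
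$$W(F)=\tfrac12\mathbb C\varepsilon(F):\varepsilon(F)+(\log\det F)^4,\qquad D(F_0,F_1)=|\mathbb D^{1/2}(\varepsilon(F_1)-\varepsilon(F_0))|.\tag{2}$$

The scaled displacement and strain are
$$U^h(y)=\big(h^{-2}(y'-x'),\ h^{-1}y_3-x_3\big),\qquad G^h(y)=h^{-2}\big(\sqrt{\nabla_hy^T\nabla_hy}-I\big).$$
Fix $\hat u\in W^{2,\infty}(\mathbb R^2;\mathbb R^2)$ and $\hat v\in W^{3,\infty}(\mathbb R^2)$. The admissible set $\mathcal A_h$ consists of all $y\in H^1(\Omega;\mathbb R^3)$ (in $W^{2,p}$ for (M2)) with $\det\nabla_hy>0$ a.e., finite energy, and
$$U^h(y)=(\hat u-x_3\nabla\hat v,\hat v)\quad\text{on }\partial S\times(-\tfrac12,\tfrac12).$$

Let $f\in W^{1,1}_{\rm loc}([0,\infty);L^2(S))$, let $\tau=\tau_h>0$, and put $f_n=f(n\tau)$. Starting from $y_0=y_0^h\in\mathcal A_h$, choose $y_n\in\mathcal A_h$ with
$$\Phi_n(y_n)\le\inf_{\mathcal A_h}\Phi_n+\delta_n,\qquad \Phi_n(y)=\mathcal E_h(y)-\langle f_n,U_3^h(y)\rangle+\frac{\mathcal D_h^2(y_{n-1},y)}{2\tau}.\tag{3}$$
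The infimum is finite by Lemma 3, so this is possible for any $\delta_n>0$. Exact minimizers, as in [FK], correspond to $\delta_n=0$. Put $\delta^h=\sum_n\delta_n$ and $y^h(t)=y_{\lceil t/\tau\rceil}$.

### The limit problem

Let $X=H_0^1(S;\mathbb R^2)\times H_0^2(S)\times L^2(\Omega;\mathcal N)$ and $\mathcal Q=(\hat u,\hat v,0)+X$. For $q=(u,v,\zeta)\in\mathcal Q$ and $\varphi=(a,b,\eta)\in X$, set
$$E(q)=e(u)+\tfrac12\nabla v\otimes\nabla v-x_3\nabla^2v+\zeta,\qquad L_v\varphi=e(a)+\nabla v\odot\nabla b-x_3\nabla^2b+\eta,$$
$$\mathcal E(q)=\tfrac12\langle\mathbb CE(q),E(q)\rangle,\qquad U(q)=(u-x_3\nabla v,v).$$
With $E=E(q(t))$ and $\Sigma=\mathbb CE+\mathbb D\dot E$, the limit problem is
$$\langle\Sigma(t),L_{v(t)}\varphi\rangle=\langle f(t),b\rangle\quad\text{for all }\varphi\in X,\qquad q(0)=q_0.\tag{4}$$

To eliminate $\zeta$, let $J_{\mathbb C}\Gamma$ minimize $\mathbb CB:B$ among all $B\in\mathrm{Sym}$ with $B''=\Gamma$. Then $\mathbb C_2=\mathbb CJ_{\mathbb C}$ maps $\mathcal P$ to $\mathcal P$ and is the usual plate tensor. Put $\mathbb C_N=\Pi\mathbb C|_{\mathcal N}$, define $J_{\mathbb D},\mathbb D_2,\mathbb D_N$ in the same way, and set
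$$\Lambda=J_{\mathbb D}-J_{\mathbb C}:\mathcal P\to\mathcal N,\qquad\mathbb A=\mathbb D_N^{-1}\mathbb C_N,\qquad K(t)=\Lambda^T\mathbb C_Ne^{-t\mathbb A}\Lambda,$$
$$\mathcal V[\Gamma](t)=\mathbb C_2\Gamma(t)+\mathbb D_2\dot\Gamma(t)+\int_0^tK(t-s)\dot\Gamma(s)\,ds.$$
Let $\rho_0=E(q_0)-J_{\mathbb C}E(q_0)''$. We call $q_0$ *relaxed* if $\rho_0=0$.

**Proposition 1.**

(a) For each $q_0\in\mathcal Q$, problem (4) has exactly one solution in $H^1_{\rm loc}([0,\infty);\mathcal Q)$. It is $C^1$ in time.

(b) The stress is $\Sigma=\mathcal V[E'']+\Lambda^T\mathbb C_Ne^{-t\mathbb A}\rho_0$. For relaxed data, $\Sigma=N-12x_3M$ and (4) is equivalent to
$$\begin{gathered}\operatorname{div}N=0,\qquad\operatorname{div}\operatorname{div}M-\operatorname{div}(N\nabla v)=f,\\ N=\mathcal V\big[e(u)+\tfrac12\nabla v\otimes\nabla v\big],\qquad M=\tfrac1{12}\mathcal V[\nabla^2v].\end{gathered}\tag{5}$$

(c) Let $f,\hat u,\hat v$ vanish. The solution maps $(u_0,v_0)\mapsto(u(t),v(t))$ of (5) form a semigroup if and only if $\Lambda=0$.

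Thus memory is unavoidable when $\Lambda\ne0$. The hypothesis of [FK] is $J_{\mathbb C}\Gamma=J_{\mathbb D}\Gamma=\Gamma$, and then (5) is their system. For isotropic $\mathbb C$ and $\mathbb D$ with Lamé constants $(\lambda,\mu)$ and $(\lambda',\mu')$,
$$K(t)\Gamma=(\lambda+2\mu)\Big(\frac{\lambda}{\lambda+2\mu}-\frac{\lambda'}{\lambda'+2\mu'}\Big)^2\exp\Big(-\frac{\lambda+2\mu}{\lambda'+2\mu'}\,t\Big)(\operatorname{tr}\Gamma)\,I_2 .$$

### Main results

**Theorem A.** Assume (M1) or (M2). Let $\tau_h\to0$ and $\delta^h\to0$, at arbitrary rates. Suppose $\sup_h\mathcal E_h(y_0^h)<\infty$ and $G^h(y_0^h)\rightharpoonup E(q_0)$ in $L^2$. Let $q$ solve (4), and let $t_h\to t\in[0,\infty)$.

1. $U^h(y^h(t_h))\rightharpoonup U(q(t))$ in $H^1$, and the third component converges strongly. Also $G^h(y^h(t_h))\rightharpoonup E(q(t))$ in $L^2$.
2. If $\mathcal E_h(y_0^h)\to\mathcal E(q_0)$, then $\mathcal E_h(y^h(t_h))\to\mathcal E(q(t))$, and $G^h(y^h(t_h))\to E(q(t))$ strongly in $L^2$.
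3. Initial data as in part 2 exist for every $q_0\in\mathcal Q$.

By Lemma 4, every family of bounded energy satisfies the initial hypothesis along a subsequence. The data in [FK] have limiting energy $\min_\zeta\mathcal E(u_0,v_0,\zeta)$. By Lemma 4 and strict convexity in $\zeta$, they satisfy the hypothesis of part 2 with $q_0$ relaxed.

**Theorem B.** In Theorem A assume (M1), with $W$ and $D^2$ of class $C^3$ near the identity. Let $\partial S$ be smooth and $\hat u=0$, $\hat v=0$. Let $f,u_0,v_0$ be smooth up to the boundary, and let $q_0$ be relaxed. Put
$$\iota_h=\big|\mathcal E_h(y_0^h)-\mathcal E(q_0)-\langle\mathbb CE(q_0),G^h(y_0^h)-E(q_0)\rangle\big|.$$
Then for every $T$ and all small $h$,
$$\sup_{t\le T}\Big(\|G^h(y^h(t))-E(q(t))\|^2+\|U_3^h(y^h(t))-v(t)\|_{H^1}^2\Big)\le C_T\,(h+\tau_h+\delta^h+\iota_h).\tag{6}$$
The explicit data (14) satisfy $\iota_h\le Ch$.

The order in $h$ is optimal. If $E_{33}(q(t))$ does not vanish identically on the lateral boundary, then $\|G^h(y)-E(q(t))\|^2\ge ch$ for all $y\in\mathcal A_h$ and all small $h$.

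The last hypothesis holds, for example, for small $t$ if $\mathbb C$ is isotropic with $\lambda\ne0$ and $\Delta v_0\not\equiv0$ on $\partial S$.

**Theorem C.** Let $\mathbb D(\cdot)$ be a continuous, bounded, uniformly positive definite symmetric tensor field on $\mathrm{Sym}$, with $\mathbb D(0)=\mathbb D$. Assume either (M2), or that $\kappa_h=0$, $W\in C^1(GL_+(3))$ and $|\partial W(F)F^T|+|F|^4\le C(1+W(F))$.

Let $y^h:[0,T]\to\mathcal A_h$ be measurable with uniformly bounded energy, and write $F=\nabla_hy^h$. Suppose that $t\mapsto h^{-2}\varepsilon(F)$ is continuous in $L^2$ and bounded in $H^1(0,T;L^2)$, uniformly in $h$. Suppose that for a.e. $t$,
$$h^{-4}\big\langle\partial W(F)+F\,\mathbb D(\varepsilon(F))\,\partial_t\varepsilon(F),\nabla_hz\big\rangle+\kappa_h\langle\partial P(\nabla_h^2y^h),\nabla_h^2z\rangle=h^{-1}\langle f,z_3\rangle$$
for all $z=\psi\circ y^h(t)$ vanishing on the lateral boundary, with $\psi$ smooth and with bounded derivatives. If $G^h(y^h(0))\rightharpoonup E(q_0)$, then conclusion 1 of Theorem A holds on $[0,T]$.

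## 3. Proof of Proposition 1

**(a)** We have
$$\|L_v\varphi\|^2=\|e(a)+\nabla v\odot\nabla b\|^2+\tfrac1{12}\|\nabla^2b\|^2+\|\eta\|^2.$$
The inequalities of Poincaré and Korn, with $H^1(S)\subset L^4(S)$, give
$$\|b\|_{H^2}\le C\|L_v\varphi\|,\qquad\|\varphi\|_X\le C(1+\|v\|_{H^2})\|L_v\varphi\|.$$
Since $E(q_1)-E(q_2)=L_{(v_1+v_2)/2}(q_1-q_2)$, the sublevel sets of $\mathcal E$ are bounded, and on each of them
$$\|q_1-q_2\|_X\le C\|E(q_1)-E(q_2)\|.\tag{7}$$
As $\dot E=L_v\dot q$, problem (4) is the ordinary differential equation
$$\dot q=(L_v^*\mathbb DL_v)^{-1}\big(f-L_v^*\mathbb CE(q)\big),$$
where $f$ acts on the component $b$. The right side is continuous in $t$, smooth in $q$, and Lipschitz on bounded sets. This gives local existence and uniqueness. Testing with $\dot q$ gives
$$\tfrac{d}{dt}\mathcal E(q)+\langle\mathbb D\dot E,\dot E\rangle=\langle f,\dot v\rangle\le C\|f\|\|\dot E\|.$$
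So $q$ is bounded on bounded intervals, and the solution is global.

**(b)** Write $\Gamma=E''$ and $\rho=E-J_{\mathbb C}\Gamma\in\mathcal N$. Then
$$\Sigma=\mathbb C_2\Gamma+\mathbb D_2\dot\Gamma+\mathbb C\rho+\mathbb D(\dot\rho-\Lambda\dot\Gamma).$$
Testing (4) with $\eta$ says that $\Pi\Sigma=0$, that is, $\dot\rho+\mathbb A\rho=\Lambda\dot\Gamma$. Then $\Sigma=J_{\mathbb D}^T\Sigma$. Both $J_{\mathbb D}^T\mathbb D$ and $J_{\mathbb C}^T\mathbb C$ vanish on $\mathcal N$, so
$$\Sigma=\mathbb C_2\Gamma+\mathbb D_2\dot\Gamma+\Lambda^T\mathbb C_N\rho.$$
Duhamel's formula for $\rho$ gives the stress law. Testing with $a$ and $b$ gives (5). These steps are reversible.

**(c)** If $\Lambda=0$, relaxed data stay relaxed, and uniqueness gives the semigroup property.

Conversely, take $v_0=0$. Then $v\equiv0$ and $\mathsf D\dot u+\mathsf Cu+\mathsf K*\dot u=0$. Here $\mathsf C=-\operatorname{div}\mathbb C_2e(\cdot):H_0^1\to H^{-1}$, and $\mathsf D$, $\mathsf K(t)$ are defined likewise. With the isomorphism $\mathsf B=\mathsf D^{-1}\mathsf C$,
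$$\dot u(0)=-\mathsf Bu_0,\qquad\ddot u(0)=\mathsf B^2u_0+\mathsf D^{-1}\mathsf K(0)\mathsf Bu_0.$$
The semigroup property forces $u(t)=e^{-t\mathsf B}u_0$, hence $\mathsf K(0)=0$. Thus $\langle\mathbb C_N\Lambda e(a),\Lambda e(a)\rangle=0$ for all $a\in H_0^1$, and $\Lambda=0$. ∎

## 4. Static estimates

By polar decomposition, $W(F)=\widetilde W(\varepsilon(F))$ and $\frac12D^2(F_0,F_1)=\Delta(\varepsilon(F_0),\varepsilon(F_1))$, where $\widetilde W$ and $\Delta$ are $C^2$ near $0$. Both $\Delta$ and $\partial_2\Delta$ vanish on the diagonal. For small $\varepsilon_0,\varepsilon_1$, with $\xi=\varepsilon_1-\varepsilon_0$ and $\omega=\omega(|\varepsilon_0|+|\varepsilon_1|)$, Taylor's formula gives
$$\begin{gathered}|\partial\widetilde W(\varepsilon_1)-\mathbb C\varepsilon_1|\le\omega|\varepsilon_1|,\qquad|\partial_2\Delta(\varepsilon_0,\varepsilon_1)-\mathbb D\xi|\le\omega|\xi|,\\|\Delta(\varepsilon_0,\varepsilon_1)-\tfrac12\mathbb D\xi:\xi|\le\omega|\xi|^2.\end{gathered}\tag{8}$$
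Here $\omega$ is a nondecreasing modulus of continuity, constant on $[1,\infty)$, with $\omega(s)\ge\min\{s,1\}$. In the $C^3$ case we take $\omega(s)=C\min\{s,1\}$.

**Lemma 2 (truncated strain).** Under (M1) there are $r_0>0$ and a Borel map $\hat\varepsilon:GL_+(3)\to\mathrm{Sym}$ with $\hat\varepsilon=\varepsilon$ on $\{d\le r_0\}$ and
$$|\hat\varepsilon(F)|\le Cd(F),\qquad|\hat\varepsilon(F_1)-\hat\varepsilon(F_0)|\le CD(F_0,F_1).\tag{9}$$

*Proof.* Let $\chi:[0,\infty)\to[0,1]$ be Lipschitz, equal to $1$ on $[0,r]$ and to $0$ on $[2r,\infty)$. Put $\hat\varepsilon(F)=\chi(D(F,I))\,\varepsilon(F)$.

For small $r$, (1) shows that $O=\{D(\cdot,I)<2r\}$ lies in a small neighbourhood of $SO(3)$. On $O$ the map $\varepsilon$ is bounded, and it satisfies (9) by (8). The factor $\chi(D(\cdot,I))$ is $D$-Lipschitz by the triangle inequality, and it vanishes outside $O$. This proves (9) whether both, one or neither of the matrices lie in $O$. Finally, $D(F,I)\le Cd(F)$ near $SO(3)$, which gives $r_0$. ∎

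We take $r_0$ so small that (8) holds, and $\widetilde W$ is uniformly convex, on a ball containing $\{\varepsilon(F):d(F)\le2r_0\}$. Under (M2) we put $\hat\varepsilon=\varepsilon$. Then (9) holds on $\{d\le r_0\}$, and by the next lemma no other matrices occur. In both cases set
$$E^h(y)=h^{-2}\hat\varepsilon(\nabla_hy).$$

We use two rigidity results of Friesecke, James and Müller [FJM, Theorems 5 and 6].

**(R1)** On a bounded connected Lipschitz domain, every $H^1$ map $z$ satisfies $\min_{Q\in SO(3)}\|\nabla z-Q\|_2\le C\|d(\nabla z)\|_2$. The constant is dilation invariant, and uniform over uniformly bi-Lipschitz equivalent domains.

**(R2)** Let $B$ be a disc, $y\in H^1(B\times(-\frac12,\frac12);\mathbb R^3)$ and $s=\|d(\nabla_hy)\|_2$. There are $R:B\to SO(3)$, $\tilde R\in H^1(B)$ and $Q\in SO(3)$ with
$$\|\nabla_hy-R\|_2+\|R-\tilde R\|_2\le Cs,\qquad\|\nabla\tilde R\|_2+\|R-Q\|_4\le Cs/h.$$

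**Lemma 3.** Every $y\in\mathcal A_h$ satisfies $\|U_3^h(y)\|_{H^1}\le C(1+\mathcal E_h(y))^{1/2}$.

Suppose $\mathcal E_h(y)\le C_0$, and write $F=\nabla_hy$, $U=U^h(y)$, $G=G^h(y)$, $E^h=E^h(y)$. There is $A:S\to\mathbb R^{3\times3}$ such that, for $\alpha=1,2$ and with $C=C(C_0)$,
$$\|U\|_{H^1}+\|G\|+\|E^h\|\le C,\qquad\|\min\{1,|F-I|\}\|_4+\|E^h-G\|_{4/3}\le Ch,\tag{10}$$
$$\|\partial_3U_3\|+\|\partial_\alpha U_3-A_{3\alpha}\|+\|\partial_3U_\alpha+A_{3\alpha}\|\le Ch,\tag{11}$$
$$\|(E^h-e(U)-\tfrac12A^TA)''\|_{4/3}+\|(A^TA)''-\nabla'U_3\otimes\nabla'U_3\|_1\le Ch.\tag{12}$$
Under (M2), also $\|F-I\|_\infty\le C(h+\kappa_h^{-1/p})$.

*Proof.* Take a disc $B\supset\bar S$, and extend $y$ by setting $U=(\hat u-x_3\nabla\hat v,\hat v)$ over $B\setminus S$. There $|F-I|\le Ch$ and $d(F)\le Ch^2$. So (R2) applies with $s\le Ch^2m$, where $m=(1+\mathcal E_h(y))^{1/2}$. Comparing over $B\setminus S$ gives $|Q-I|\le Chm$. Put $A=(R-I)/h$ and $Y=(F-R)/h^2$. Then $\|A\|_4+\|Y\|_2\le Cm$, and
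$$F-I=hA+h^2Y=\begin{pmatrix}h^2\nabla'U'&h\,\partial_3U'\\h\,\nabla'U_3&\partial_3U_3\end{pmatrix}.$$
Poincaré's inequality gives the first claim. Under (M2), $\|\nabla F\|_{L^p(\Omega)}\le C\kappa_h^{-1/p}$, and Morrey's inequality gives the last claim.

Since $R^TR=I$, we have $\operatorname{sym}A=-\frac h2A^TA$. Hence
$$h^{-2}\operatorname{sym}(F-I)=\operatorname{sym}Y-\tfrac12A^TA\tag{13}$$
is bounded in $L^2$. The entries on the left are $e_{\alpha\beta}(U)$, $h^{-1}e_{\alpha3}(U)$ and $h^{-2}e_{33}(U)$. Korn's inequality therefore bounds $U$ in $H^1$. The block formula now gives (11), and $\|A_{\alpha\beta}\|\le Ch$ for $\alpha,\beta\le2$. These imply the second bound in (12).

Next, $|E^h|\le C|G|=Ch^{-2}d(F)$ and $\min\{1,|F-I|\}\le h|A|+h|Y|^{1/2}$. Using $h^{-2}\varepsilon(F)=G+\frac{h^2}2G^2=\operatorname{sym}(R^TY)+\frac{h^2}2Y^TY$ where $h^2|Y|\le r_0$, and (9) elsewhere, we get
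$$|E^h-G|+|E^h-\operatorname{sym}(R^TY)|\le C\min\{|Y|,h^2|Y|^2\}\le Ch|Y|^{3/2}.$$
Also $\|R^TY-Y\|_{4/3}\le h\|A\|_4\|Y\|_2$. With (13), this proves (10) and (12). ∎

**Lemma 4.** Let $h\to0$ and let $y^h\in\mathcal A_h$ have bounded energy. Along a subsequence there is $q\in\mathcal Q$ such that:

* $U^h(y^h)\rightharpoonup U(q)$ in $H^1$, strongly in the third component;
* $E^h(y^h)$ and $G^h(y^h)$ converge weakly in $L^2$ to $E(q)$;
* $\liminf\mathcal E_h(y^h)\ge\mathcal E(q)$.

If $\mathcal E_h(y^h)\to\mathcal E(q)$, then $G^h(y^h)\to E(q)$ strongly. Every $q\in\mathcal Q$ is such a limit, with convergence of the energies.

*Proof.* Use the extensions from Lemma 3. By (13), a weak $H^1$ limit $U$ has $e_{i3}(U)=0$. So $U=(u-x_3\nabla v,v)$ with $u\in H^1(B)$ and $v\in H^2(B)$. These equal $\hat u,\hat v$ outside $S$, which gives the boundary conditions.

The fields $(\tilde R-I)/h$ are bounded in $H^1$, so $A$ is precompact in $L^2$. By (11), $U^h_3\to v$ in $H^1$. By (12), a weak limit of $E^h$ has the form $E(q)$. By (10), $G^h$ has the same limit.

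The set $O_h=\{d(\nabla_hy^h)\le h\}$ has complement of measure at most $Ch^2$. On $O_h$ we have $h^{-4}W=\frac12(1+o(1))\mathbb CG^h:G^h$ uniformly, and $1_{O_h}G^h\rightharpoonup E(q)$. This proves the lower bound. If the energies converge, then $1_{O_h}G^h$ converges strongly and the energy outside $O_h$ tends to zero. Hence $G^h$ converges strongly.

For the last claim, first let $u,\zeta\in W^{2,\infty}$ and $v\in W^{3,\infty}$. Choose a smooth $\chi_h:\mathbb R^2\to[0,1]$ that vanishes on $\partial S$, equals $1$ where $\operatorname{dist}(\cdot,\partial S)\ge h$, and satisfies $|\nabla^j\chi_h|\le Ch^{-j}$ for $j=1,2$. Define $k$ by $k\odot e_3=\zeta-\frac12|\nabla v|^2e_3\otimes e_3$, and put
$$y^h=(x',hx_3)+\big(h^2(u-x_3\nabla v),hv\big)+h^3\chi_h(x')\int_0^{x_3}k(x',s)\,ds.\tag{14}$$
Then $|\nabla_hy^h-I|+|\nabla_h^2y^h|\le Ch$. The strain $h^{-2}\varepsilon(\nabla_hy^h)$ is uniformly bounded, and it equals $E(q)+O(h)$ outside a layer of measure $O(h)$. So strains and energies converge, and $\iota_h\le Ch$ in the setting of Theorem B. General $q$ follow by density and a diagonal argument. ∎

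## 5. Variations in the deformed configuration

For $y\in\mathcal A_h$ and smooth $\psi:\mathbb R^3\to\mathbb R^3$, put
$$\tilde y=y+\tau\,\psi\circ y,\qquad H=h^{-2}\big(\operatorname{sym}\nabla\psi+\tfrac\tau2\nabla\psi^T\nabla\psi\big)\circ y.$$

**Lemma 5.** Let $y,y^\circ\in\mathcal A_h$ have energy at most $C_0$, and put $Z=(E^h(y)-E^h(y^\circ))/\tau$. Suppose that $\psi\circ y=0$ on the lateral boundary, $|\nabla\psi|\le C_0h$ and $\|H\|_4\le C_0$. Under (M2) suppose also $|\nabla^2\psi|\le C_0h$. Then $\tilde y\in\mathcal A_h$, and:

(a) $\mathcal E_h(\tilde y)-\mathcal E_h(y)\le\tau\langle\mathbb CE^h(y),H\rangle+\tau o_h$.

(b) $\frac1{2\tau}\big(\mathcal D_h^2(y^\circ,\tilde y)-\mathcal D_h^2(y^\circ,y)\big)\le\tau\langle\mathbb DH,Z+\frac12H\rangle+o_h\big(\tau+\mathcal D_h(y^\circ,y)\big)$.

(c) For every symmetric field $Y$ with $\|Y\|_4\le C_0$,
$$\tfrac1{2\tau}\mathcal D_h^2(y^\circ,y)\ge\tau\langle\mathbb DY,Z-\tfrac12Y\rangle+c\tau\|Z-Y\|^2-\tau o_h.$$

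Here $o_h\to0$ as $h,\tau\to0$, uniformly for fixed $C_0$. Under (M1) with $C^3$ densities, $o_h\le C(h+\tau)$.

*Proof.* Let $F,F^\circ,\tilde F$ be the scaled gradients, and let $m=\tau h^2H$. Write $I+\tau\nabla\psi(y)=QV$ in polar form. Then
$$\tilde F=QVF,\qquad|V-I|\le C|m|\le Ch,\qquad\varepsilon(\tilde F)=\varepsilon(F)+F^TmF.$$
With a large fixed $C_*$, put
$$\theta=\omega\big(C_*(|F-I|+|F^\circ-I|+|m|)\big),\qquad\vartheta=\theta+W(F)^{1/2}.$$
By (10), $\|\theta\|_4\to0$, with rate $h$ in the $C^3$ case. Since $\|H\|_\infty\le C/h$ and $\|W(F)^{1/2}\|\le Ch^2$,
$$\|\vartheta H\|\le\|\theta\|_4\|H\|_4+Ch\le o_h.\tag{15}$$

**(a)** We claim the pointwise bound
$$W(\tilde F)-W(F)\le\mathbb C\hat\varepsilon(F):m+C\vartheta|m|W(F)^{1/2}+C|m|^2.$$
If $d(F)\le r_0$, this follows from (8) and $|F^TmF-m|\le C\theta|m|$. Otherwise we are in case (M1) and $W(F)\ge c$. Then (1) and (9) bound both the left side and $|\mathbb C\hat\varepsilon(F):m|$ by $C|m|W(F)$. Integrating and using (15) proves (a) for the $W$ term.

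Under (M2), $F$ is bounded, so $|\nabla_h^2(\psi\circ y)|\le Ch(1+j)$ with $j=|\nabla_h^2y|+h$. Since $\kappa_h\int j^p\le C$, Hölder's inequality bounds the change in the $P$ term by
$$C\tau h\kappa_h\int_\Omega j^{p-1}(1+j)\le C\tau\big(h\kappa_h^{1/p}+h\big)\le\tau o_h.\tag{16}$$
In both cases $\tilde y$ has finite energy, positive determinant and the correct boundary values.

**(b)** Put $\xi=\hat\varepsilon(F)-\hat\varepsilon(F^\circ)=\tau h^2Z$ and $D_0=D(F^\circ,F)$, so that $|\xi|\le CD_0$. We claim
$$\tfrac12D^2(F^\circ,\tilde F)-\tfrac12D_0^2\le\mathbb Dm:(\xi+\tfrac12m)+C\vartheta|m|D_0+C(\vartheta+\vartheta^2)|m|^2.$$
If $d(F),d(F^\circ)\le r_0$, integrate the second estimate in (8) from $\varepsilon(F)$ to $\varepsilon(\tilde F)$. Otherwise we are in case (M1) and $\theta\ge c$. By the triangle inequality, the left side is at most $D_0D(F,\tilde F)+\frac12D^2(F,\tilde F)$. By (1), $D(F,\tilde F)\le C\vartheta|m|$. This proves the claim. Now integrate and use (15).

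**(c)** For every $B\in\mathrm{Sym}$ we claim
$$\tfrac12D_0^2\ge\mathbb DB:(\xi-\tfrac12B)+c|\xi-B|^2-C\theta|B|^2.$$
If $\theta$ is below a small fixed constant, (8) gives $\frac12D_0^2\ge\frac12\mathbb D\xi:\xi-\theta|\xi|^2$. Expand around $B$ and use $|\xi|^2\le2|\xi-B|^2+2|B|^2$. Otherwise, use $D_0\ge c|\xi|$ and Young's inequality. Take $B=\tau h^2Y$ and integrate. ∎

**Test fields.** Given smooth compactly supported $a:\mathbb R^2\to\mathbb R^2$, $b:\mathbb R^2\to\mathbb R$ and $g:\mathbb R^3\to\mathbb R^3$, let
$$\psi(\xi)=\big(h^2a(\xi')-h\sin(\xi_3)\nabla b(\xi'),\ hb(\xi')\big)+h^3g(\xi',\xi_3/h).\tag{17}$$
Then $|\nabla\psi|+|\nabla^2\psi|\le Ch$. With $z=y_3/h=x_3+U_3$,
$$H=e(a)(y')-\frac{\sin hz}{h}\nabla^2b(y')+\frac{1-\cos hz}{h}\nabla b(y')\odot e_3+\partial_3g(y',z)\odot e_3+O(h+\tau).$$
For bounded energy, $z$ and $U'=h^{-2}(y'-x')$ are bounded in $L^6$. Also $|H|\le C(1+|z|)$, and $|h^{-1}\sin hz-z|+h^{-1}|1-\cos hz|\le Chz^2$. Hence $\|H\|_4\le C$ and
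$$\|H-\mathcal H[x_3+U_3]\|\le C(h+\tau),\qquad\|U_3^h(\tilde y)-U_3^h(y)-\tau b\|\le C\tau h^2,\tag{18}$$
where
$$\mathcal H[z]=e(a)(x')-z\nabla^2b(x')+\partial_3g(x',z)\odot e_3.$$
The map $z\mapsto\mathcal H[z]$ is Lipschitz, and
$$\mathcal H[x_3+v]=L_v\varphi,\qquad\varphi=\big(a-v\nabla b,\ b,\ \partial_3g(x',x_3+v)\odot e_3\big).\tag{19}$$

Call $(a,b,g)$ *interior* if $a,b\in C_c^\infty(S)$ and $g\in C_c^\infty(S\times\mathbb R)$. On the lateral boundary $y'=x'+O(h^2)$, so for interior triples $\psi\circ y=0$ there when $h$ is small.

For fixed $v\in H^2(S)$, the fields $\varphi$ arising from interior triples are dense in $X$. Indeed, $(a,b)\mapsto(a-v\nabla b,b)$ is an automorphism of $H_0^1\times H_0^2$. The shear $x\mapsto(x',x_3+v(x'))$ preserves measure and has bounded image. On that image, any function in $C_c^\infty(S\times\mathbb R)$ equals $\partial_3g$ for a suitable cutoff $g$ of its primitive.

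## 6. Proof of Theorems A and C

Fix $T$. Write $E_n^h=E^h(y_n)$, $U_{3,n}=U_3^h(y_n)$ and $Z_n=(E_n^h-E_{n-1}^h)/\tau$.

**Step 1: bounds.** Put $J_n=\mathcal E_h(y_n)-\langle f_n,U_{3,n}\rangle$. By Lemma 3, $J_n\ge\frac12\mathcal E_h(y_n)-C$. Comparing $y_n$ with $y_{n-1}$ in (3) gives
$$J_n+\tfrac1{2\tau}\mathcal D_h^2(y_{n-1},y_n)\le J_{n-1}+C\|f_n-f_{n-1}\|\big(1+\mathcal E_h(y_{n-1})\big)^{1/2}+\delta_n.$$
The sum of the $\|f_n-f_{n-1}\|$ is bounded on bounded time intervals. The discrete Gronwall lemma and (9) give, for $n\tau\le T+1$,
$$\max_n\mathcal E_h(y_n)+\sum_n\tau^{-1}\mathcal D_h^2(y_{n-1},y_n)+\sum_n\tau\|Z_n\|^2\le C.\tag{20}$$

**Step 2: compactness.** The piecewise affine interpolants of $E_n^h$ are bounded in $H^1(0,T;L^2)$. Along a subsequence they converge weakly to some $E$. By the uniform Hölder bound in time, $E^h(y^h(t_h))\rightharpoonup E(t)$ whenever $t_h\to t$.

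By Lemma 4, $E(t)=E(q(t))$ for some $q(t)\in\mathcal Q$, which is unique by (7). Hence all convergences in part 1 hold along this same subsequence. By (7) again, $q\in H^1(0,T;\mathcal Q)$, and $q(0)=q_0$.

**Step 3: the equation.** Fix an interior triple and $\phi\in C_c(0,T)$. In (3), compare $y_n$ with $y_n+\tau\phi(n\tau)\,\psi\circ y_n$. Apply Lemma 5(a),(b) with $y=y_n$ and $y^\circ=y_{n-1}$, and sum over $n$. By (20), the errors and tolerances sum to $o(1)$.

By (18) and Step 2, the fields $H$ converge strongly in $L^2(0,T;L^2)$ to $\phi\,\mathcal H$, where $\mathcal H=\mathcal H[x_3+v(t)]$. Therefore
$$0\le\int_0^T\phi\,\big(\langle\Sigma,\mathcal H\rangle-\langle f,b\rangle\big)+\tfrac12\phi^2\langle\mathbb D\mathcal H,\mathcal H\rangle\,dt.$$
Replace $\phi$ by $\pm s\phi$, divide by $s$, and let $s\downarrow0$. We obtain $\langle\Sigma,\mathcal H\rangle=\langle f,b\rangle$ for a.e. $t$. Using a countable $C^2$-dense family of interior triples, we may take one null set for all triples.

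By (19) and density, $q$ solves (4). Uniqueness gives convergence of the whole family. This proves part 1.

**Step 4: the energy.** Now compare $y_n$ with a variation of the *previous* state, $y_{n-1}+\tau\psi_n\circ y_{n-1}$. Let $H_n$ and $b_n$ belong to this variation. Apply Lemma 5(a),(b) with $y=y^\circ=y_{n-1}$. Apply (c) with $y=y_n$, $y^\circ=y_{n-1}$ and $Y=H_n$. This gives
$$\begin{aligned}\mathcal E_h(y_n)-\mathcal E_h(y_{n-1})+c\tau\|Z_n-H_n\|^2\le{}&\tau\langle\mathbb CE_{n-1}^h,H_n\rangle+\tau\langle\mathbb DH_n,H_n-Z_n\rangle\\&+\langle f_n,U_{3,n}-U_{3,n-1}-\tau b_n\rangle+C\tau o_h+\delta_n.\end{aligned}\tag{21}$$

Let $\sigma>0$. Since $q$ is $C^1$, density and compactness of $[0,T]$ give a step function $t\mapsto(a,b,g)(t)$ of interior triples whose field (19) satisfies $\|\varphi(t)-\dot q(t)\|_X\le\sigma$. Build $\psi_n$ from its value at $(n-1)\tau$. For $t_h\to t<T$, sum (21) over $n\le\lceil t_h/\tau\rceil$.

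Summation by parts shows that $\sum\langle f_n,U_{3,n}-U_{3,n-1}\rangle\to\int_0^t\langle f,\dot v\rangle$. The fields $H_n$ converge strongly to $L_v\varphi$. Thus, if the initial energies converge,
$$\limsup_{h\to0}\mathcal E_h(y^h(t_h))\le\mathcal E(q_0)+\int_0^t\langle\mathbb CE,L_v\varphi\rangle+\langle\mathbb DL_v\varphi,L_v\varphi-\dot E\rangle+\langle f,\dot v-b\rangle\,ds.$$
As $\sigma\to0$, the right side tends to $\mathcal E(q(t))$. Lemma 4 now gives part 2, and it also contains part 3. ∎

**Proof of Theorem C.** Lemmas 3 and 4 apply with the $D$ in (2). Put $\varepsilon^h=h^{-2}\varepsilon(F)$. Where $d(F)>r_0$ we have $|\varepsilon(F)|+|\hat\varepsilon(F)|\le CW(F)$, so $\|\varepsilon^h-E^h\|_1\le Ch^2$. Hence Step 2 applies to $\varepsilon^h$.

The stress
$$\mathsf T^h=h^{-2}\partial W(F)F^T+F\,\mathbb D(\varepsilon(F))\dot\varepsilon^h\,F^T$$
is symmetric. Let $\vartheta$ be as in Lemma 5 with $F^\circ=F$ and $m=0$, and enlarge $\omega$ to a modulus for $\mathbb D(\cdot)$ at $0$. Using (8) where $d(F)\le r_0$, and the growth assumption elsewhere, we get
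$$|\mathsf T^h-\mathbb C\varepsilon^h-\mathbb D\dot\varepsilon^h|\le C\vartheta\big(h^{-2}W(F)^{1/2}+|\dot\varepsilon^h|\big).$$
Test the equation with (17) for an interior triple, and define $H$ with $\tau=0$. By (15) and the computation (16),
$$\langle\mathbb C\varepsilon^h+\mathbb D\dot\varepsilon^h,H\rangle-\langle f,b\rangle\to0\quad\text{in }L^2(0,T).$$
By (18), the limit satisfies $\langle\Sigma,\mathcal H\rangle=\langle f,b\rangle$ for a.e. $t$. Conclude as in Step 3. ∎

## 7. Proof of Theorem B

**Step 1: the limit is smooth.** The differential equation in Section 3 gives $q\in C^\infty([0,T];\mathcal Q)$.

We use standard $L^r$ elliptic theory on the smooth domain $S$. The Dirichlet operators $-\operatorname{div}\mathbb D_2e(\cdot)$ and $\operatorname{div}\operatorname{div}\mathbb D_2\nabla^2$ have order $2l$, with $l=1,2$. They are isomorphisms $W^{j+2l,r}\cap W_0^{l,r}\to W^{j,r}$ for $j\ge-l$ and $1<r<\infty$.

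Apply their inverses to (5), treating the nonlinear terms as data. Each equation takes the form $\dot z+\mathsf Bz+\mathsf K*\dot z=g$. The operators are bounded on each of these spaces and smooth in time. Such a linear Volterra equation is uniquely solvable in each space. So $u$ and $v$ gain the usual elliptic regularity, smoothly in time.

Initially $N\nabla v\in L^{3/2}$, so $v\in W^{3,3/2}\subset W^{1,\infty}$. Then $N\nabla v\in L^2$, so $v\in H^3$. If $v\in H^j$ with $j\ge3$, then $u\in H^j$, $N\nabla v\in H^{j-1}$ and $v\in H^{j+2}$. Thus $u,v,N,M$ are smooth on $[0,T]\times\bar S$. By the formula for $\rho$, the field $\zeta$ is smooth and affine in $x_3$.

**Step 2: three static estimates.** For $y$ of bounded energy and $q=q(t)$, put $E=E(q)$ and
$$\Theta=E^h(y)-E,\qquad w=U_3^h(y)-v,\qquad\mathcal R=\mathcal E_h(y)-\mathcal E(q)-\langle\mathbb CE,\Theta\rangle.$$
We claim
$$\mathcal R\ge c\|\Theta\|^2+c\|G^h(y)-E\|^2-Ch^2,\tag{22}$$
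$$\|w\|_{H^1}\le C(\|\Theta\|+h).\tag{23}$$
We also claim that, for smooth $\tilde N,\tilde M:\bar S\to\mathcal P$ with $\operatorname{div}\tilde N=0$,
$$\big|\langle\tilde N-12x_3\tilde M,\Theta\rangle-\langle\operatorname{div}\operatorname{div}\tilde M-\operatorname{div}(\tilde N\nabla v),w\rangle\big|\le C(\|\Theta\|^2+h).\tag{24}$$

For (22), first let $d(F)\le r_0$. Expand the uniformly convex $C^3$ function $\widetilde W$ around $h^2E$. This bounds the integrand of $\mathcal R$ below by $c|\Theta|^2-Ch^2$. Moreover $|G^h-E|\le C|\Theta|+Ch^2$, because $B\mapsto\sqrt{I+2B}-I$ is Lipschitz near $0$ and equals $B+O(|B|^2)$. If $d(F)>r_0$, then $|G^h|\ge r_0h^{-2}$ and $|E^h|\le C|G^h|$, while $E$ is bounded. The integrand is then at least $c|G^h|^2$. This proves (22).

For (23), write $U=U^h(y)$ and set
$$\beta=-12\int_{-1/2}^{1/2}x_3U'\,dx_3=-6\int_{-1/2}^{1/2}(\tfrac14-x_3^2)\,\partial_3U'\,dx_3\in H_0^1(S;\mathbb R^2).$$
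By (11), $\|\beta-\nabla'U_3\|\le Ch$. Take the first $x_3$-moment in (12). Since $A$ does not depend on $x_3$,
$$\|e(\beta-\nabla v)\|_{4/3}\le C(\|\Theta\|+h).$$
Korn's inequality in $W_0^{1,4/3}(S)\subset L^2(S)$ gives $\|\beta-\nabla v\|\le C(\|\Theta\|+h)$. With (11) and Poincaré's inequality, this proves (23).

For (24), put $\tilde\beta=\beta-\nabla v$. By (12), up to an error $O(h)$ in $L^1$,
$$\Theta''=e(U-U(q))''+\nabla v\odot\tilde\beta+\tfrac12\tilde\beta\otimes\tilde\beta.$$
Pair this with $\tilde N-12x_3\tilde M$ and use $\operatorname{div}\tilde N=0$. The result is
$$\langle\tilde M,e(\tilde\beta)\rangle+\langle\tilde N\nabla v,\tilde\beta\rangle+O(\|\tilde\beta\|^2+h).$$
Integrate the first term by parts, replace $\tilde\beta$ by $\nabla'w$ at cost $O(h)$, and integrate by parts again. This gives (24).

**Step 3: the competitor.** From now on a subscript $n$ on a limit quantity means its value at time $n\tau$. Let $\Theta_n,w_n,\mathcal R_n$ belong to the pair $(y_n,q_n)$, and put $\gamma=h+\tau$.

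At time $(n-1)\tau$ choose $a=\dot u+v\nabla\dot v$, $b=\dot v$, and $g$ with $\partial_3g(x',x_3+v)\odot e_3=\dot\zeta$ on $\Omega$. Extend them smoothly with compact support, with bounds uniform in $n$. By (19), $\mathcal H[x_3+v_{n-1}]=\dot E_{n-1}$.

Define $\psi_n$ by (17), with $g$ replaced by $\chi_h(\xi')g$. On the lateral boundary $y_{n-1}'=x'$, and $a,b,\nabla b,\chi_h$ vanish on $\partial S$. So the boundary condition is preserved, and still $|\nabla\psi_n|\le Ch$.

The cutoff changes $H_n$ by a bounded amount, and only where $\operatorname{dist}(y_{n-1}',\partial S)<h$. This set lies in $\{\operatorname{dist}(x',\partial S)<2h\}\cup\{|U'|>1/h\}$, so it has measure at most $Ch$. Thus (21) holds with $o_h\le C\gamma$.

Put $r_n=H_n-\dot E_{n-1}$. By (18), $r_n$ is the sum of four terms:

* $-w_{n-1}\nabla^2\dot v_{n-1}$;
* an $\mathcal N$-valued term bounded by $C|w_{n-1}|$;
* a term of size $O(\gamma)$ in $L^2$;
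* a bounded term supported on a set of measure $O(h)$.

Since $\Sigma=N-12x_3M$ is $\mathcal P$-valued and $\|\partial_3w_{n-1}\|\le Ch$, we conclude with (23) that
$$\|r_n\|^2\le C(\|\Theta_{n-1}\|^2+\gamma),\qquad\langle\Sigma_{n-1},r_n\rangle=-\langle N_{n-1}:\nabla^2\dot v_{n-1},w_{n-1}\rangle+O(\gamma).\tag{25}$$

**Step 4: the relative energy inequality.** Smoothness in time gives
$$\mathcal R_n-\mathcal R_{n-1}=\mathcal E_h(y_n)-\mathcal E_h(y_{n-1})-\tau\langle\mathbb CE_{n-1}^h,\dot E_{n-1}\rangle-\langle\mathbb CE_n,\Theta_n-\Theta_{n-1}\rangle+O(\tau^2),$$
$$\Theta_n-\Theta_{n-1}=\tau(Z_n-H_n)+\tau r_n+O(\tau^2).\tag{26}$$
Insert (21) into the first identity. In the term $\langle\mathbb DH_n,H_n-Z_n\rangle$, write the first factor using $H_n=\dot E_n+r_n+O(\tau)$. Use (26) for the part containing $\dot E_n$, and Young's inequality for the rest. With the first bound in (25), we get
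$$\begin{aligned}\mathcal R_n-\mathcal R_{n-1}+\tfrac c2\tau\|Z_n-H_n\|^2\le{}&-\langle\Sigma_n,\Theta_n-\Theta_{n-1}\rangle+\langle f_n,w_n-w_{n-1}\rangle\\&+\tau\langle\Sigma_{n-1},r_n\rangle+C\tau(\|\Theta_{n-1}\|^2+\gamma)+\delta_n.\end{aligned}\tag{27}$$

Let $\Xi_n=\langle\Sigma_n,\Theta_n\rangle-\langle f_n,w_n\rangle$. By (5) and (24), $|\Xi_n|\le C_1(\|\Theta_n\|^2+h)$. The first two terms on the right of (27) equal
$$-(\Xi_n-\Xi_{n-1})+\tau\big[\langle\dot\Sigma_{n-1},\Theta_{n-1}\rangle-\langle\dot f_{n-1},w_{n-1}\rangle\big]+O(\tau^2).$$
Differentiating (5) in time gives $\operatorname{div}\dot N=0$ and
$$\operatorname{div}\operatorname{div}\dot M-\operatorname{div}(\dot N\nabla v)-\dot f=N:\nabla^2\dot v.$$
By (24), the bracket equals $\langle N_{n-1}:\nabla^2\dot v_{n-1},w_{n-1}\rangle+O(\|\Theta_{n-1}\|^2+h)$. The term linear in $w_{n-1}$ cancels the one in (25). Hence
$$(\mathcal R_n+\Xi_n)-(\mathcal R_{n-1}+\Xi_{n-1})+\tfrac c2\tau\|Z_n-H_n\|^2\le C\tau(\|\Theta_{n-1}\|^2+\gamma)+\delta_n.$$

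For small $\tau$, (25), (26) and Young's inequality also give
$$C_1\big(\|\Theta_n\|^2-\|\Theta_{n-1}\|^2\big)\le\tfrac c2\tau\|Z_n-H_n\|^2+C\tau(\|\Theta_{n-1}\|^2+\gamma).$$
Set $\mathcal L_n=\mathcal R_n+\Xi_n+C_1(\|\Theta_n\|^2+2h)$. By (22), $\mathcal L_n\ge c\|\Theta_n\|^2+c\|G^h(y_n)-E_n\|^2$. Adding the last two displayed inequalities yields
$$\mathcal L_n\le(1+C\tau)\mathcal L_{n-1}+C\tau\gamma+\delta_n.$$
By (10) and (22), $\mathcal L_0\le C(\iota_h+h)$. Gronwall's lemma and (23) prove (6) at the times $n\tau$. Smoothness of $q$ extends it to all $t\le T$.

**Step 5: optimality.** Suppose $|E_{33}|\ge c_0>0$ on the product of a boundary arc and an $x_3$-interval. Work on the physical plate with $\bar y(\xi)=y(\xi',\xi_3/h)$, which equals $\xi$ on the lateral boundary.

Fix a small $s>0$. Along this part of the boundary choose at least $c/h$ disjoint cells. Each cell is the product of a boundary collar of length and width $sh$ with a vertical interval of length $sh$. After dilation the cells are uniformly bi-Lipschitz equivalent to a cube. On each cell, $E$ differs by at most $Cs$ from its value $\bar E$ at a point of the lateral face.

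Put $V=I+h^2\bar E$. Then $d(\nabla\bar y\,V^{-1})\le Ch^2|G^h(y)-\bar E|$. Apply (R1) to $\bar y\circ V^{-1}$, and then the Poincaré and trace inequalities. We obtain $Q\in SO(3)$ and $k\in\mathbb R^3$ with
$$\operatorname*{avg}_{\text{face}}|\xi-QV\xi-k|^2\le C(sh)^2h^4\operatorname*{avg}_{\text{cell}}|G^h(y)-\bar E|^2,$$
where $C$ is independent of $s$ and $h$. The lateral face consists of vertical segments of length $sh$. So the left side is at least
$$\tfrac1{12}(sh)^2|(I-QV)e_3|^2\ge\tfrac1{12}(sh)^2(|Ve_3|-1)^2\ge c\,(sh)^2h^4c_0^2.$$
For $s$ small and fixed, the average of $|G^h(y)-E|^2$ over each cell is therefore bounded below by a positive constant. Each cell corresponds to a subset of $\Omega$ of measure at least $cs^3h^2$. Summing over the cells gives $\|G^h(y)-E\|^2\ge ch$. ∎
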